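# Typical set decoding of individual linear codes: a quadratic law at the error threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Typical set decoding on the binary symmetric channel is analysed rigorously for individual linear codes, with no ensemble average and no replica ansatz. We consider any family whose minimum distance grows linearly and whose threshold $p_c$ lies below Shannon's limit. This includes typical Gallager codes of all degrees $K>C\ge3$. We prove that the error exponent for typical noise is of exact order $(p_c-p)^2$, and that the bound based on the $\rho$-th moment of the number of competing noise vectors misses $p_c$ by an amount of exact order $\rho$. Thus the weight enumerator analysis ($\rho=1$) is never tight for such codes, while the replica limit $\rho\to0$ always is. It also follows that the maximum likelihood exponent near $p_c$ is strictly smaller than channel fluctuations alone would predict.

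---

Information theory (IT) and statistical physics offer two ways of estimating how much noise a code tolerates. The typical pairs method of IT [1,2] counts the wrong noise vectors that a decoder could confuse with the true one, and bounds the error probability by the mean of this number. Kabashima, Nakamura and van Mourik [3] replaced the mean by a moment of order $\rho$, which they evaluated for Gallager ensembles by the replica method. Three conclusions emerged. The limit $\rho\to0$ places the threshold at the boundary of the ferromagnetic phase. This threshold exceeds the IT estimate, which is the case $\rho=1$. Finally, for finite degrees the error exponent grows out of a smooth maximum near $\rho=0$, which amounts to a quadratic onset, whereas the onset is linear for infinite degrees.

These conclusions rest on an ansatz and on numerical saddle points, as do later replica and cavity calculations [4–6]. The location of the threshold has since been established for large classes of Gallager ensembles with even check degree [7,8]. For an individual code, Tillich and Zémor [9] bounded the error probability from above in terms of the code's own threshold. Lower bounds are scarcer. The sphere-packing argument [10] works by raising the number of flips, so it says nothing about typical noise, and bounds from the distance distribution [11] make no reference to the threshold. We know of no earlier lower bound for general codes that matches [9] when the noise has typical weight.

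In this Letter we supply such a bound. With it, all three conclusions become theorems about every linear code that has linear distance and falls short of capacity. Neither sparseness nor randomness of the code is needed.

Consider a sequence of binary linear codes $\mathcal C\subset\{0,1\}^M$ with dimension $N\ge1$, minimum distance $d$ and rate $R=\limsup N/M$. The binary symmetric channel (BSC) adds a noise vector $\boldsymbol n^0$ whose bits are independently equal to 1 with probability $p\in(0,1/2)$. The syndrome tells the receiver the coset $\boldsymbol n^0+\mathcal C$. We write $|\cdot|$ for the Hamming weight, $h$ for the binary entropy and $D$ for the binary divergence, all logarithms being natural. We also put $\theta=1-2p$ and $\beta=\ln[(1-p)/p]=2\operatorname{artanh}\theta$.

Let $p_c$ be the supremum of the noise levels at which the block error probability $P_{ML}$ of maximum likelihood (ML) decoding tends to zero. The values of $\theta$ and $\beta$ at $p_c$ are denoted by $\theta_c$ and $\beta_c$. The gap to capacity is $g=(1-R)\ln2-h(p_c)\ge0$.

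The typical set is
$$T=\{\boldsymbol n:\ \big||\boldsymbol n|-pM\big|\le\epsilon_MM\},\qquad \epsilon_M\to0,\quad \epsilon_M\sqrt M\to\infty .\tag{1}$$
The decoder succeeds when $\boldsymbol n^0$ is the only member of $T$ in its coset. The probability of a type I error, $\boldsymbol n^0\notin T$, vanishes. For $\boldsymbol n^0\in T$, let $\mathcal V$ be the number of other members of $T$ in the coset, and put $\mathcal V=0$ for $\boldsymbol n^0\notin T$. The type II error probability is $P_{II}=\mathrm{Prob}(\mathcal V\ge1)$. Following [3], but averaging over the noise only, we define
$$\mathcal E(\rho,p)=\liminf_{M\to\infty}\ -\frac1M\ln\langle\mathcal V^\rho\rangle,\qquad\rho\ge0 .\tag{2}$$
With the convention $0^0=0$, $\mathcal E(0,p)$ is the exponent of $P_{II}$.

Writing $\Delta=p_c-p$, we prove the following statements.

1. If $d/(\epsilon_MM)\to\infty$, then $P_{II}\to0$ for $p<p_c$ and $\limsup P_{II}=1$ for $p>p_c$. If $d\le\epsilon_MM/2$, then $P_{II}\to1$ for every $p$.

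2. If $d\ge\delta M$ for some $\delta>0$, then for $\Delta>0$
$$\lim_{\rho\to0}\mathcal E(\rho,p)=\mathcal E(0,p)\ge\delta\Delta^2/8 .\tag{3}$$
Moreover, $\mathcal E(\rho,p)>0$ whenever $\Delta>c_2\rho$, where $c_2=4\delta^{-1/2}\ln(2/\delta)$.

3. If $d\ge\delta M$ and $g>0$, there are constants $A,\Delta_0>0$, depending on the sequence of codes, such that
$$\mathcal E(\rho,p)\le A\Delta^2-\tfrac12\beta_c\,\rho\,\Delta\qquad(\rho\ge0,\ \ 0<\Delta\le\Delta_0).\tag{4}$$

The first two statements follow from concentration arguments in the spirit of [9]. The third is the main result. Let $p_\rho=\inf\{p:\mathcal E(\rho,p)\le0\}$ be the threshold certified by the $\rho$-th moment, and let $c_1=\min\{\Delta_0,\beta_c/(2A)\}$. Statements 2 and 3 together give
$$\frac\delta8\,\Delta^2\le\mathcal E(0,p)\le A\Delta^2,\qquad\quad c_1\rho\le p_c-p_\rho\le c_2\rho ,\tag{5}$$
for $0<\Delta\le\Delta_0$ and $0<\rho\le1$.

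The link with the IT analysis is the case $\rho=1$. The mean $\langle\mathcal V\rangle$ depends on the code only through its weight enumerator, and it is the quantity bounded in [1,2]. By (5), this method stops strictly short of $p_c$ even when it is given the exact enumerator. The same is true of every fixed $\rho>0$.

We begin with statement 1. Define
$$G(\boldsymbol n)=\max_{\boldsymbol c\in\mathcal C\setminus\{0\}}\frac{|\boldsymbol c\cap\boldsymbol n|}{|\boldsymbol c|},$$
where $\cap$ is the intersection of supports. Since $|\boldsymbol n+\boldsymbol c|-|\boldsymbol n|=|\boldsymbol c|-2|\boldsymbol c\cap\boldsymbol n|$, ML decoding succeeds if $G<1/2$ and fails if $G>1/2$. Similarly, $\mathcal V\ge1$ forces $G\ge1/2-\epsilon_MM/d$.

Changing one bit can lower $G$ only if the bit lies in the support of a maximizing word $\boldsymbol c^*$, and then by at most $1/|\boldsymbol c^*|$. The squares of these decrements therefore sum to at most $1/d$. For any function of independent variables with this property, the variance is at most $1/d$, and the probability of exceeding the mean by $t>0$ is at most $e^{-dt^2/2}$ [12, Theorems 3.1 and 6.7].

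Noise of level $p'>p$ is obtained from noise of level $p$ by turning each 0 into a 1 with probability $(p'-p)/(1-p)$. Following the word $\boldsymbol c^*$ through this operation gives
$$1-\langle G\rangle_{p'}\le(1-\langle G\rangle_p)\,\frac{1-p'}{1-p}.$$
As $\langle G\rangle_0=0$ and $\langle G\rangle_{1/2}\ge1/2$, there is a level $p_M\le1/2$ at which $\langle G\rangle=1/2$. By the last inequality, $\langle G\rangle_p-1/2$ has the sign of $p-p_M$ and modulus at least $|p-p_M|/2$. Hence $p_c=\liminf p_M$ when $d\to\infty$, and
$$P_{II}\le\exp\Big[-\frac d2\Big(\frac{p_M-p}2-\frac{\epsilon_MM}d\Big)^2\Big]\tag{6}$$
whenever the inner bracket is positive.

Fix a subsequence on which $p_M\to p_c$. On it, $P_{ML}\to1$ for every $p>p_c$, and no decoder does better than ML. Together with (6), this proves the first half of statement 1 and the inequality in (3). For the second half, $|\boldsymbol n^0|$ lies within $\epsilon_MM/2$ of $pM$ with probability tending to one. Adding a codeword of weight $d\le\epsilon_MM/2$ then leaves it typical.

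To complete statement 2, consider
$$\Phi=\ln\sum_{\boldsymbol c\in\mathcal C}e^{-\beta(|\boldsymbol n^0+\boldsymbol c|-|\boldsymbol n^0|)} .$$
Its mean is the entropy of the noise given the syndrome, which is $o(M)$ for $p<p_c$ by Fano's inequality. One bit changes $\Phi$ by at most $2\beta$, so the bounded differences inequality [12] gives $\langle e^{t\Phi}\rangle\le e^{t^2\beta^2M/2+o(M)}$. Also, $\mathcal V\le e^{\Phi+2\beta\epsilon_MM}$. Hölder's inequality $\langle\mathcal V^\rho\rangle\le P_{II}^{1-1/s}\langle\mathcal V^{s\rho}\rangle^{1/s}$ then yields, for any $s>1$,
$$\mathcal E(0,p)\ \ge\ \mathcal E(\rho,p)\ \ge\ (1-1/s)\,\mathcal E(0,p)-s\rho^2\beta^2/2 .\tag{7}$$
Letting $\rho\to0$ and then $s\to\infty$ proves the equality in (3). For $p<\delta/2$ we have $\mathcal V=0$ for large $M$. For $p\ge\delta/2$ we have $\beta\le\ln(2/\delta)$, and $s=2$ gives the constant $c_2$.

We now turn to statement 3. Here $\delta/2\le p_c<1/2$, so $0<\theta_c<1$. We shall exhibit a law for the noise that has typical weight, costs only $O(\Delta^2M)$ in probability, and leaves an extensive uncertainty about the codeword. The idea is to move flips onto those bits that a slightly handicapped decoder already gets wrong. It owes something to the principle that stability under noise forces fluctuations [13], and to the comparison of derivatives used for strict inequalities in percolation [14].

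In spin notation, let $X\in\{\pm1\}^M$ be a uniformly chosen codeword and $Y$ the received word. Let $Y_{\sim j}$ be $Y$ with its $j$-th entry omitted, and let $S$ denote Shannon entropy. Suppose that, given $X$ and the outputs outside a fixed set $J$, the bits $j\in J$ are flipped independently with probabilities $r_j(z)\in(0,1)$. These probabilities may depend on the given data, whose law does not depend on the parameter $z$. Differentiating the law of $Y$ one factor at a time gives
$$\frac{dS(Y)}{dz}=\sum_{j\in J}\Big\langle\dot r_j\ln\frac{P(Y_{\sim j},X_j)}{P(Y_{\sim j},-X_j)}\Big\rangle=\sum_{j\in J}\big\langle2\dot r_jX_j\operatorname{artanh}\mu_j\big\rangle,\tag{8}$$
where $\mu_j=\langle Y_j|Y_{\sim j}\rangle$. On the BSC, $\mu_j=\theta m_j$ with $m_j=\langle X_j|Y_{\sim j}\rangle$, and (8) reduces to the generalized EXIT formula of [15]:
$$\frac{dS(Y)}{dp}=\sum_j\langle2m_j\operatorname{artanh}(\theta m_j)\rangle,\qquad S(X|Y)=N\ln2+Mh(p)-S(Y).\tag{9}$$

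Put $\psi(m)=2\operatorname{artanh}(\theta_cm)$ and $\Psi(m)=m\psi(m)$. On $[-1,1]$ we have $0\le\Psi\le\beta_c$ and $0<\psi'\le\theta_c/p_c$. The power series shows that $\Psi(m)-2\theta_cm^2$ is convex. Define
$$\Gamma_M(p)=\frac1M\sum_j\langle\Psi(m_j)\rangle_p .$$
By Jensen's inequality, degrading the channel can only lower $\langle\Psi(m_j)\rangle$, so $\Gamma_M$ is nonincreasing. Using Helly's theorem, we refine our subsequence so that $\Gamma_M$ converges pointwise to a function $\Gamma$. Let $\Gamma_+=\lim_{p\downarrow p_c}\Gamma(p)$. For the rest of the proof, $M\to\infty$ along this subsequence.

For $p\ge p_c$, Eq. (9) gives $dS(Y)/dp\le M\Gamma_M(p)$. Now $S(Y)$ equals $M\ln2$ at $p=1/2$ and is at most $N\ln2+Mh(p_c)$ at $p_c$. Integration over this interval, whose length is less than $1/2$, shows that
$$\Gamma_+\ge2g .\tag{10}$$
This is the only use of the gap to capacity. Integration over a short interval gives, at noise level $p_c+\eta$,
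$$S(X|Y)/M\ \ge\ \eta\,[\beta_c-\Gamma_+-O(\eta)]-o(1).\tag{11}$$

Set
$$k=2\delta gp_c^2<1,\qquad\gamma=(\delta gp_c)^2/6,$$
and fix $\tau\in(0,\frac12-p_c)$ such that $\Gamma(p_c+\tau)\ge\Gamma_+-\gamma/2$. None of these constants depends on $\Delta$. For small $\Delta>0$, put
$$\eta=\beta_c\Delta/\gamma,\qquad p_1=p_c+\eta,\qquad z_1=(\eta+\Delta)/\tau .$$
We assume $\eta\le\tau/2$. Constants implied by $O(\Delta)$ below depend only on $p_c$, $\gamma$ and $\tau$.

The noise is generated in two stages. First, each coordinate is placed in a set $J$ independently with probability $\tau$, and the bits outside $J$ are flipped with probability $p_1$. Let $W$ be the resulting word, with the positions in $J$ marked as erased. The handicapped decoder sees only $W$ and computes $\hat m_j=\langle X_j|W\rangle$. For $j\in J$, let $b_j=1$ if $X_j\hat m_j\le0$ and $b_j=0$ otherwise. Let $f$ be the mean of $b_j$ over $J$, and put $a_j=b_j-f$. Thus $|a_j|\le1$ and $\sum_{j\in J}a_j=0$. Second, the bits in $J$ are flipped independently with probabilities
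$$r_j(z)=p_1-z+kza_j,\qquad0\le z\le z_1 .\tag{12}$$
Call the resulting joint law $Q_z$. The law of $(X,W)$ does not depend on $z$, and $Q_0$ is the BSC of level $p_1$.

We need two facts about the first stage. One is that the handicap is mild. Replacing the erasures by fair coins produces a BSC of level $(1-\tau)p_1+\tau/2\le p_c+\tau$. Since the event $j\in J$ is independent of $X$ and of the other entries of $W$, Jensen's inequality gives
$$\hat\Gamma\equiv\frac1{\tau M}\Big\langle\sum_{j\in J}\Psi(\hat m_j)\Big\rangle\ge\Gamma_M(p_c+\tau)\ge\Gamma_+-\frac\gamma2-o(1).\tag{13}$$

The other fact is that the handicapped decoder errs on a fixed fraction of $J$:
$$\mathrm{Prob}(f\ge\delta/3)\to1 .\tag{14}$$
To see this, draw a replica $X'$ from the posterior given $W$. As $W$ is a degraded output of a BSC of level $p_1>p_c$, we have $\mathrm{Prob}(X'=X)\le1-P_{ML}(p_1)\to0$. The joint probability of $(x,x',w)$ is proportional to $P(w|x)P(w|x')/P(w)$.

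Fix $x$, $x'$, a site $j$ at which they differ, and $w_{\sim j}$. Write $m=\langle X_j|w_{\sim j}\rangle$ and $\theta_1=1-2p_1$. An erasure at $j$ has relative weight $\tau$, while the two other values of $w_j$ together have weight
$$\sum_{y=\pm1}\frac{(1-\tau)(1-\theta_1^2)}{2(1+\theta_1my)}=(1-\tau)\frac{1-\theta_1^2}{1-\theta_1^2m^2}\le1-\tau .$$
So each site of disagreement is erased with conditional probability at least $\tau$, whatever happens at the other sites. The number of erased disagreements therefore dominates a binomial variable. Since distinct codewords differ in at least $\delta M$ places, this number exceeds $\frac34\tau\delta M$ with probability tending to one.

At each such site, at least one of $X_j\hat m_j$ and $X'_j\hat m_j$ is nonpositive. Let $\pi(W)$ be the conditional probability, given $W$, that $\sum_{j\in J}b_j<\frac38\tau\delta M$. The two replicas are conditionally independent with the same law, so $\langle\pi^2\rangle\to0$ and hence $\langle\pi\rangle\to0$. As $|J|/M\to\tau$ in probability, (14) follows.

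Put $v_j=X_j\psi(\hat m_j)$. Then $b_j=1$ exactly when $v_j\le0$, and so
$$\sum_{j\in J}a_jv_j=(1-f)\sum_{b_j=1}v_j-f\sum_{b_j=0}v_j\le-f\sum_{j\in J}\max(v_j,0).$$
The $v_j$ are bounded and $\langle\sum_{j\in J}v_j\rangle=\tau M\hat\Gamma$. Thus (14) gives
$$\Big\langle\sum_{j\in J}a_jv_j\Big\rangle\le-\frac\delta3\,\tau M\hat\Gamma+o(M).\tag{15}$$

We can now follow the entropy along the path (12). We apply (8) conditionally on $J$, and from here on $m_j=\langle X_j|Y_{\sim j},J\rangle$ denotes the true posterior mean under $Q_z$. Since $r_j=p_c+O(\Delta)$,
$$\mu_j=\langle X_j(1-2r_j)|Y_{\sim j},J\rangle=\theta_cm_j+O(\Delta).$$
Therefore
$$\frac{dS(Y|J)}{dz}=\Big\langle\sum_{j\in J}\big[-\Psi(m_j)+ka_jX_j\psi(m_j)+O(\Delta)\big]\Big\rangle .$$

For $j\in J$, the word $W$ is a function of $(Y_{\sim j},J)$, so $\langle m_j|W\rangle=\hat m_j$. With $u_j=|m_j-\hat m_j|$, the convexity of $\Psi(m)-2\theta_cm^2$ and the bound on $\psi'$ give
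$$\langle\Psi(m_j)|W\rangle\ge\Psi(\hat m_j)+2\theta_c\langle u_j^2|W\rangle,\qquad a_jX_j\psi(m_j)\le a_jv_j+\frac{\theta_c}{p_c}u_j .$$

We have no control of $u_j$, because the tilt may drive the posterior into a different phase. No control is needed, since the two terms containing $u_j$ satisfy
$$\frac{k\theta_c}{p_c}u_j-2\theta_cu_j^2\le\frac{k^2}{8p_c^2}=3\gamma .$$
In words, a decoder that knows much more than the handicapped one may escape the tilt, but it then gains less from the reduction of the noise.

By (10), $k\delta\Gamma_+/3\ge8\gamma$. Combining this with (13) and (15), we obtain, uniformly in $z$,
$$\frac1{\tau M}\frac{dS(Y|J)}{dz}\le-\Big(1+\frac{k\delta}3\Big)\hat\Gamma+3\gamma+O(\Delta)+o(1)\le-\Gamma_+-4\gamma+O(\Delta)+o(1).\tag{16}$$

The entropy of the noise is
$$S(Y|X,J)=(1-\tau)Mh(p_1)+\Big\langle\sum_{j\in J}h(r_j)\Big\rangle .$$
Because the $a_j$ sum to zero, its derivative is $-\tau M[\beta_c+O(\Delta)]$. Write $\kappa=\beta_c-\Gamma_+\le\beta_c$, and take $\Delta$ so small that the $O(\Delta)$ terms here and in (16) total at most $\gamma$. Then
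$$S(X|Y,J)=N\ln2+S(Y|X,J)-S(Y|J)$$
has derivative at least $-\tau M(\kappa-3\gamma)-o(M)$. By (11), its initial value is at least $M\eta(\kappa-\gamma)-o(M)$ for small $\Delta$. Under $Q\equiv Q_{z_1}$ we therefore have
$$\frac{S(X|Y,J)}M\ge\eta(\kappa-\gamma)-(\eta+\Delta)(\kappa-3\gamma)-o(1)\ge2\gamma\eta-\beta_c\Delta-o(1)=\beta_c\Delta-o(1).\tag{17}$$

It remains to return to the real channel. Let $P$ be the law under which $J$ and $X$ are as before, while $\boldsymbol n^0$ is independent BSC noise of level $p=p_c-\Delta=p_1-\tau z_1$. Put $r_j=p_1$ outside $J$, and expose those coordinates first. Under $Q$, both
$$|\boldsymbol n^0|-\sum_jr_j\qquad\text{and}\qquad\ln\frac{dQ}{dP}-\sum_jD(r_j\|p)$$
are sums of bounded martingale differences, and so are $O(\sqrt M)$ in probability. Since $\sum_jr_j=Mp_1-|J|z_1=Mp+O(\sqrt M)$, we get $Q(\boldsymbol n^0\in T)\to1$.

Next, $|r_j-p|$ equals $\tau z_1$ outside $J$ and is at most $2z_1$ in $J$. For $\Delta\le p_c/2$,
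$$D(r_j\|p)\le\frac{(r_j-p)^2}{p(1-p)}\le\frac{4(r_j-p)^2}{p_c}.$$
Hence, with $Q$-probability tending to one,
$$\ln\frac{dQ}{dP}\le\frac{20\,\tau z_1^2}{p_c}M=A\Delta^2M,\qquad A=\frac{20}{\tau p_c}\Big(1+\frac{\beta_c}\gamma\Big)^2 .\tag{18}$$

Put $\sigma=\beta_c\Delta/2$. If $\boldsymbol n^0\in T$ and $\mathcal V<e^{\sigma M}$, then $X$ belongs to a list of at most $2e^{\sigma M}$ codewords determined by $Y$. Conditioning on this event and its complement gives
$$S(X|Y,J)\le\sigma M+2\ln2+M\ln2\,\big[Q(\mathcal V\ge e^{\sigma M})+o(1)\big].$$
Comparison with (17) shows that $Q(\mathcal V\ge e^{\sigma M})\ge\sigma$ for large $M$. By (18),
$$P(\mathcal V\ge e^{\sigma M})\ge\frac\sigma2\,e^{-A\Delta^2M}.\tag{19}$$
This proves (4) for all $\rho\ge0$, and completes the proof of statement 3.

The hypothesis $g>0$ cannot be dropped. For a uniformly random parity check matrix with $M-N$ rows, the average of $\langle\mathcal V\rangle$ is at most $|T|\,2^{N-M}$. Typical codes of this kind have linear distance, and Markov's inequality gives
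$$\mathcal E(0,p)\ge\mathcal E(1,p)\ge(1-R)\ln2-h(p).$$
They attain Shannon's limit, have $p_1=p_c$ in the notation $p_\rho$ of (5), and show a linear onset. This is the behaviour found in [3] for infinite degrees.

For finite degrees the gap is automatic, by an argument of Gallager [16]. Suppose that $R>0$ and that the code is defined by checks of weight at most $K$. Each of $M-N$ independent syndrome bits has entropy at most $h((1-\theta^K)/2)$. Below $p_c$ these bits must carry entropy $Mh(p)-o(M)$. Hence
$$g\ge(1-R)\Big[\ln2-h\Big(\frac{1-\theta_c^K}2\Big)\Big]>0 .$$
So (5) holds for every low-density family with positive rate and linear distance.

In particular, all but a vanishing fraction of Gallager codes with $K>C\ge3$ ones per row and column have linear distance [16,17]. The exceptional codes are only polynomially rare [18], which is why we attach exponents to individual codes and not to the full ensemble average. By Markov's inequality, the enumerator of a typical code is at most a polynomial factor times the average one. The typical pairs threshold of [2] is therefore strictly below $p_c$ for every such pair of degrees.

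For codes of linear distance, $p_c$ is also the boundary of the ferromagnetic phase. Below $p_c$ the entropy $S(X|Y)$ is $o(M)$. Above it, Eq. (9) and the inequality $2m\operatorname{artanh}(\theta m)\le\beta m^2$ give
$$\frac{dS(X|Y)}{dp}\ge\beta\sum_j\langle1-m_j^2\rangle\ge2\beta d\,P_{ML}.$$
The last step compares $X$ with a posterior replica, which differs from it with probability at least $P_{ML}$. The entropy is thus extensive along our subsequence.

Some condition on the distance is essential. Reed–Muller codes of positive rate achieve capacity under ML decoding [19], but they have $d\le M^{1/2+o(1)}$. By statement 1, they fail at every noise level for all the windows $\epsilon_M=M^{-\alpha}$, $0<\alpha<1/2$, used in [3].

Finally, statement 3 has a consequence for ML decoding itself. Let $\mathcal E_{ML}(p)$ be the exponent of $P_{ML}$, defined as in (2). If errors occurred only when the fraction of flips reached $p_c$, this exponent would be $D(p_c\|p)$.

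Take $w\in(p,p_c)$ and consider the noise vectors with $\mathcal V\ge1$ for the typical set of level $w$. A coset that contains one of them contains at least two, and at most one is decoded correctly. These vectors are equiprobable up to factors $e^{o(M)}$, and changing the level from $w$ to $p$ multiplies their probabilities by $e^{-MD(w\|p)+o(M)}$. Thus (19) gives
$$\mathcal E_{ML}(p)\le D(w\|p)+A(p_c-w)^2 .$$
With $B=2Ap_c(1-p_c)$ and $w=p_c-\Delta/(1+B)$, we obtain
$$\limsup_{p\uparrow p_c}\frac{\mathcal E_{ML}(p)}{D(p_c\|p)}\le\frac B{1+B}<1 .\tag{20}$$
A contribution of the code to the width of the waterfall is familiar from iterative decoding of sparse ensembles on the erasure channel [20]. Equation (20) shows that, at the level of exponents, such a contribution is present under optimal decoding for every code with linear distance and a gap to capacity.

To summarize, the picture obtained in [3] by the replica method for Gallager ensembles holds for all linear codes with linear distance that miss capacity. The limit $\rho\to0$ is exact, every fixed $\rho$ loses an amount of order $\rho$ in the threshold, and the exponent vanishes quadratically. We have determined the order of the exponent but not its coefficient. Our constant $A$ is not optimized, and it depends on the scale $\tau$ over which $\Gamma$ is nearly constant above $p_c$. Whether it can be bounded in terms of $\delta$ and $g$ alone is left open.
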